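\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\MLkSC}{\mathrm{MLkSC}}
\newcommand{\MSSC}{\mathrm{MSSC}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\optmlk}{\mathrm{OPT}_\mathrm{MLk}}
\newcommand{\optms}{\mathrm{OPT}_\mathrm{MS}}
\newcommand{\sclp}{\operatorname{SC-LP}}
\newcommand{\load}{\operatorname{load}}

\title{\Large \bf Approximating Star Cover Problems by First Fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A star cover assigns each client of a metric space to a facility. Its size is the number
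of facilities used, and its load is the largest total distance from a facility to its
clients. Gamlath and Grinberg showed how to find a cover of size $(1+\eps)k$ whose load is
within $O(1/\eps^2)$ of the best load for size $k$, and a cover of load $(2+\eps)T$ whose
size is within $O(1/\eps^2)$ of the best size for load $T$.

We give one short proof of both theorems. We first round the assignment with no regard to
its size, and then reduce the size by a single first-fit pass over the clients. The proof
strengthens the second theorem to load $2T$ and at most $8$ times the optimal size. Given a
$k$-median algorithm, the same pass also improves the factor in the first theorem to
$O(1/\eps)$. Both new load bounds match known integrality gaps, the latter up to a constant.
\end{abstract}

\section{Introduction}

In many facility location problems, the cost of a connection is charged to the client.
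Star cover problems charge it to the facility, and ask that no facility pay too much. We
consider two of them, the minimum load $k$-star cover problem ($\MLkSC$) and the minimum
size star cover problem ($\MSSC$).

The input contains finite nonempty sets $F$ of facilities and $C$ of clients, and a metric
$d$ on $F\cup C$, in which points may be collocated. A \emph{star} is a facility $i$ together
with a set $C_i$ of clients, and its \emph{load} is $\load(i):=\sum_{j\in C_i}d(i,j)$. A
\emph{star cover} is a family of stars with distinct facilities whose client sets partition
$C$. Its \emph{size} is the number of stars, and its \emph{load} is the largest load of a
star. We identify a map $\sigma:C\to F$ with the cover formed by the nonempty sets
$\sigma^{-1}(i)$.

\begin{definition}[$\MLkSC$]
Given an integer $k\ge1$, minimize the load over all star covers of size at most $k$. The
minimum is denoted by $\optmlk$.
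\end{definition}

\begin{definition}[$\MSSC$]
Given $T\geq 0$ for which a star cover of load at most $T$ exists, minimize the size over
all such covers. The minimum is denoted by $\optms$.
\end{definition}

For $F=C$, constant bicriteria approximations are due to Even et al.~\cite{EGK03}, who
combine makespan rounding with clustering, and to Arkin et al.~\cite{AHL06}, who split the
clusters of a $k$-median solution. Both rely on the freedom to start a new star at any
client. Gamlath and Grinberg~\cite{GG20} removed the assumption $F=C$. The following is
their main theorem, and we know of no proof of it other than theirs.

\begin{theorem}[\cite{GG20}]\label{t1}
For every instance of $\MLkSC$ and every $\eps\in(0,1)$, a star cover of size at most
$(1+\eps)k$ and load $O(\optmlk/\eps^2)$ can be computed in polynomial time.
\end{theorem}

For $\MSSC$, they rearrange their algorithm to obtain load $(2+\eps)T$ and size
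$O(\optms/\eps^2)$. We prove Theorem~\ref{t1} with a much simpler algorithm. A different
choice of its two parameters gives their second result in a stronger form.

\begin{theorem}\label{t2}
For every instance of $\MSSC$, a star cover of load at most $2T$ and size at most
$8\,\optms$ can be computed in polynomial time.
\end{theorem}

Section~\ref{sec:tech} states the LP relaxation and reduces both theorems to rounding it.
Sections~\ref{sec:load} and~\ref{sec:size} carry out the rounding. They use no result
of~\cite{GG20}, and they take for granted only linear programming and minimum cost bipartite
matching: the one classical rounding lemma we need is proved in Appendix~\ref{sec:app}.
Section~\ref{sec:sharp}, on which nothing else depends, replaces $1/\eps^2$ by $1/\eps$ in
Theorem~\ref{t1}.

\subsubsection*{Other Related Work}

When no extra stars are allowed, a constant factor approximation for $k$-median gives an
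$O(k)$-approximation for $\MLkSC$, and Herold et al.~\cite{HKS25} report that this has not
been improved for general metrics. Ahmadian et al.~\cite{ABB18} gave a PTAS for line metrics
and a quasi-PTAS for tree metrics. Bandyapadhyay et al.~\cite{BFG21} obtained a constant
factor in time $f(k)\cdot n^{O(1)}$, where $n=|F\cup C|$.

When the size is unrestricted, minimizing the load is a special case of scheduling on
unrelated machines. Lenstra et al.~\cite{LST90} round the LP for that problem within a
factor of $2$, and Shmoys and Tardos~\cite{ST93} do so without increasing a linear cost.

\section{Our Results and Techniques}\label{sec:tech}

We use the same relaxation as~\cite{GG20}. The variable $y_i$ stands for opening facility
$i$, and $x_{ij}$ for assigning client $j$ to it. For $T>0$ and an integer $k\ge1$, the
system $\sclp(T,k)$ is
\begin{align}
\textstyle\sum_{j\in C}d(i,j)\,x_{ij}&\le Ty_i && \forall i\in F,\label{c:load}\\
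\textstyle\sum_{i\in F}y_i&\le k,\label{c:size}\\
\textstyle\sum_{i\in F}x_{ij}&=1 && \forall j\in C,\label{c:cover}\\
0\le x_{ij}\le y_i&\le1 && \forall i\in F,\ j\in C,\label{c:open}\\
x_{ij}&=0 && \forall i\in F,\ j\in C \text{ with } d(i,j)>T.\label{c:far}
\end{align}
It is feasible whenever there is a star cover of load at most $T$ and size at most $k$. An
\emph{$(\alpha,\beta)$-approximation to $\SC(T,k)$} is a star cover of load at most
$\alpha T$ and size at most $\beta k$. We prove two rounding theorems, which imply
Theorems~3 and~4 of~\cite{GG20}, respectively.

\begin{theorem}\label{scload}
For every $\eps\in(0,1)$, any feasible solution of $\sclp(T,k)$ can be rounded in polynomial
time to a $(32/\eps^2,\,1+\eps)$-approximation to $\SC(T,k)$.
\end{theorem}

\begin{theorem}\label{scsize}
Any feasible solution of $\sclp(T,k)$ can be rounded in polynomial time to a
$(2,8)$-approximation to $\SC(T,k)$.
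\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t1} and~\ref{t2}]
A smallest cover of load $0$, if there is one, uses one facility at each location that holds
a client. So we can recognize and solve the cases $\optmlk=0$ and $T=0$ directly.

For $\MLkSC$, we may then assume $d_0\le\optmlk\le|C|\max_{i,j}d(i,j)$, where $d_0$ is the
least positive distance. Try $T=d_0,2d_0,4d_0,\dots$ until $\sclp(T,k)$ is feasible. This
takes polynomially many trials and ends with $T\le2\,\optmlk$. Now apply
Theorem~\ref{scload}. For $\MSSC$, the least $k$ for which $\sclp(T,k)$ is feasible
satisfies $k\le\optms\le|F|$, and we apply Theorem~\ref{scsize}.
\end{proof}

The algorithm of~\cite{GG20} makes $y$ integral first and $x$ last. To keep the fractional
loads under control in between, it filters the solution, preprocesses it by iterative
rounding, opens certain facilities, builds a special clustering of the others, and reroutes
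fractional demand within each cluster. It ends with makespan rounding.

We do the makespan rounding first. This gives every client a \emph{home} facility, and the
homes form a cover of small load, though possibly of large size. It remains to close most of
them. We scan the clients once. A client whose home is not yet open moves to a nearby open
facility that has room, and if there is none, it opens its home. Since a client's place at
home is reserved from the start, this last option is always available. This is what replaces
the assumption $F=C$. The load bound then holds by construction, and the size bound takes
one paragraph.

The ingredients are classical. Filtering is due to Lin and Vitter~\cite{LV92}, and scanning
clients by increasing radius to obtain disjoint balls is standard in facility
location~\cite{LV92,STA97}. The threshold of one half in our count comes from the usual
analysis of first fit for bin packing. Bounding the number of heavy facilities by the total
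connection cost is an idea used in~\cite{GG20}, and makespan rounding precedes clustering
already in~\cite{EGK03}. Our contribution is to combine these ideas in
Lemma~\ref{firstfit}.

\section{\texorpdfstring{$(O(1/\eps^2),1+\eps)$-approximation to $\SC(T,k)$}{The minimum load rounding}}
\label{sec:load}

Fix a feasible solution $(x,y)$ of $\sclp(T,k)$, and let $D(j):=\sum_{i\in F}d(i,j)x_{ij}$.
Summing~\eqref{c:load} over $i$ and using~\eqref{c:size} gives $\sum_{j\in C}D(j)\le kT$.

\subsection{Homes and filtering}

The homes are provided by the following lemma, whose proof is recalled in
Appendix~\ref{sec:app}.

\begin{lemma}[Shmoys and Tardos~\cite{ST93}]\label{homes}
One can compute in polynomial time a map $\sigma:C\to F$ that has load at most $2T$ and
satisfies $\sum_{j\in C}d(\sigma(j),j)\le\sum_{j\in C}D(j)$.
\end{lemma}

\begin{definition}
Given radii $r_j\ge0$ for $j\in C$, the \emph{ball} of $j$ is
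$B_j:=\{i\in F: d(i,j)\le r_j\}$. The radii have \emph{packing number} at most $K$ if every
set of clients with pairwise disjoint balls has at most $K$ members.
\end{definition}

\begin{lemma}[Lin and Vitter~\cite{LV92}]\label{filter}
For every $\delta>0$, the radii $r_j:=(1+1/\delta)D(j)$ have packing number at most
$(1+\delta)k$.
\end{lemma}

\begin{proof}
By~\eqref{c:cover} and Markov's inequality, $\sum_{i\notin B_j}x_{ij}\le\delta/(1+\delta)$;
when $D(j)=0$ this sum is $0$. Hence
$\sum_{i\in B_j}y_i\ge\sum_{i\in B_j}x_{ij}\ge1/(1+\delta)$ by~\eqref{c:open}, and the claim
follows from~\eqref{c:size}.
\end{proof}

\subsection{Rerouting by first fit}

Given a map $\sigma$ and radii $r$, define the \emph{weight} of client $j$ as
\[
w_j:=2\bigl(d(\sigma(j),j)+r_j\bigr).
\]
It is the farthest that $j$ may be sent. In Algorithm~\ref{alg}, $\load(h)$ always refers to
the current set $C_h$, including the clients that have not been scanned yet.

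\begin{algorithm}[H]
\caption{First Fit}\label{alg}
\begin{algorithmic}[1]
\Require A map $\sigma:C\to F$ of load at most $L$, and the weights $w_j$.
\State Set $C_i\gets\sigma^{-1}(i)$ for all $i\in F$, and declare every facility closed
\For{$j\in C$ in nondecreasing order of $w_j$}
  \If{$\sigma(j)$ is closed}
    \If{some open $h$ has $d(h,j)\le w_j$ and $\load(h)+d(h,j)\le L$}\label{test}
      \State Move $j$ from $C_{\sigma(j)}$ to $C_h$
    \Else
      \State Open $\sigma(j)$, and call $j$ its \emph{founder}
    \EndIf
  \EndIf
\EndFor
\State \Return the stars $(i,C_i)$ of the open facilities
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{firstfit}
Let $L>0$. If $\sigma$ has load at most $L$ and the radii have packing number at most $K$,
then Algorithm~\ref{alg} returns a star cover of load at most $L$ and size at most
$K+\frac2L\sum_{j\in C}w_j$.
\end{lemma}

\begin{proof}
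After its turn, each client $j$ belongs to an open facility within distance $w_j$, and no
client ever leaves an open facility. So the output is a star cover. All loads are at most
$L$ initially, and the test in line~\ref{test} keeps them so.

Call an open facility $i$ \emph{heavy} if its final set $C_i$ has total weight more than
$L/2$, and \emph{light} otherwise. The sets $C_i$ are disjoint, so at most
$\frac2L\sum_j w_j$ facilities are heavy. To see that at most $K$ are light, it suffices to
show that the founders of the light facilities have pairwise disjoint balls.

Suppose that $s$ and $j$ are founders of light facilities, that $s$ is scanned before $j$,
and that $B_s\cap B_j\ne\varnothing$. Then $h:=\sigma(s)$ is open at the turn of $j$, and
\[
d(h,j)\;\le\;d(h,s)+r_s+r_j\;\le\;\tfrac12w_s+\tfrac12w_j\;\le\;w_j.
\]
Moreover $w_j\le L/2$, because $j$ ends at a light facility. The load of $h$ at this moment
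is at most its final load, which is at most the total weight of its final clients, and hence
at most $L/2$. Thus $h$ passes the test in line~\ref{test}, and $j$ is not a founder, a
contradiction.
\end{proof}

\subsection{Finishing the algorithm}

Let $\delta>0$ and $\lambda\ge2$. Run Algorithm~\ref{alg} with the homes of
Lemma~\ref{homes}, the radii of Lemma~\ref{filter}, and $L:=\lambda T$. The total weight is
at most $2(2+1/\delta)\sum_jD(j)\le(4+2/\delta)kT$. By Lemma~\ref{firstfit}, we obtain in
polynomial time a star cover with
\begin{equation}\label{tradeoff}
\text{load}\;\le\;\lambda T
\qquad\text{and}\qquad
\text{size}\;\le\;\Bigl(1+\delta+\frac{8+4/\delta}{\lambda}\Bigr)k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{scload}]
Take $\delta=\eps/2$ and $\lambda=32/\eps^2$ in~\eqref{tradeoff}. The size is at most
$\bigl(1+\frac\eps2+\frac{\eps^2+\eps}{4}\bigr)k\le(1+\eps)k$.
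\end{proof}

\section{\texorpdfstring{$(2,8)$-approximation to $\SC(T,k)$}{The minimum size rounding}}
\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{scsize}]
Take $\delta=1$ and $\lambda=2$ in~\eqref{tradeoff}. The size is at most $(2+12/2)k=8k$.
\end{proof}

No rounding of this LP achieves a load factor below $2$. Indeed, for every $N$ there is an
instance on which $\sclp(T,N)$ is feasible while every star cover, of any size, has load at
least $(2-1/N)T$~\cite[Appendix~B]{GG20}.

\section{\texorpdfstring{$(O(1/\eps),1+\eps)$-approximation to $\SC(T,k)$}{A sharper minimum load rounding}}
\label{sec:sharp}

One of the two factors $1/\eps$ in Theorem~\ref{scload} comes from filtering, and better
radii remove it. For this we use the $k$-median algorithm of Jain and Vazirani~\cite{JV01}.
It finds in polynomial time a set $M\subseteq F$ with $|M|\le k$ such that
$\sum_{j\in C}\min_{i\in M}d(i,j)$ is at most $6$ times the minimum of
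$\sum_{i,j}d(i,j)x_{ij}$ subject to \eqref{c:size}--\eqref{c:open}.

\begin{theorem}\label{sharp}
For every $\eps\in(0,1)$, any feasible solution of $\sclp(T,k)$ can be rounded in polynomial
time to a $(28/\eps,\,1+\eps)$-approximation to $\SC(T,k)$. Consequently,
Theorem~\ref{t1} holds with load $O(\optmlk/\eps)$.
\end{theorem}

\begin{proof}
Let $r_j:=\min_{i\in M}d(i,j)$. Every ball meets $M$, so the packing number is at most $k$.
With the homes of Lemma~\ref{homes}, the total weight is at most $2(kT+6kT)=14kT$.
Lemma~\ref{firstfit} with $L:=28T/\eps$ gives size at most $k+\eps k$. The second claim
follows by the search for $T$ in Section~\ref{sec:tech}.
\end{proof}

This dependence on $\eps$ is the best possible for the LP. For arbitrarily small $\eps$,
there are instances on which $\sclp(T,k)$ is feasible while every cover of size at most
$(1+\eps)k$ has load at least $T/(2\eps)$~\cite[Appendix~B]{GG20}.

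\appendix
\section{Makespan rounding}\label{sec:app}

For completeness, we give the argument of Shmoys and Tardos~\cite{ST93} in our notation.

\begin{proof}[Proof of Lemma~\ref{homes}]
Give each facility $i$ a row of $\lceil\sum_jx_{ij}\rceil$ slots of capacity $1$. Go through
the clients in nonincreasing order of $d(i,j)$ and pour the amounts $x_{ij}$ into these
slots, filling each slot before starting the next. Join client $j$ to every slot of $i$ that
received a positive amount from it, by an edge of cost $d(i,j)$.

By~\eqref{c:cover}, the poured amounts form a fractional matching between clients and slots
that covers every client and has cost $\sum_jD(j)$. The bipartite matching polytope is
integral, so a minimum cost matching covering all clients exists and costs no more. Compute
one, and let $\sigma(j)$ be the facility whose slot is matched to $j$.

Fix a facility $i$. A client matched to its first slot is within distance $T$ of $i$,
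by~\eqref{c:far}. A client matched to a later slot is no farther from $i$ than any client
poured into the preceding slot. That slot is full, so this distance is at most the cost of
the fractional matching at that slot. Summing over the slots of $i$ and
using~\eqref{c:load} and~\eqref{c:open}, we get
$\load(i)\le T+\sum_jd(i,j)x_{ij}\le2T$.
\end{proof}

\end{document}
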